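\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\co}{\mathrm{co}}

\title{\Large\textbf{Optimal strategies under arbitrary model uncertainty}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust utility maximization asks for one trading strategy that is optimal against the worst member of a family of market models. In frictionless continuous-time markets with nondominated priors or model-dependent prices, existence of such a strategy has been known only for special families. We prove existence for an arbitrary family of arbitrage-free semimartingale models, jumps included, provided that the family has a common control measure or that a medial limit exists. The proof rests on a compactness principle which selects one limiting integrand for all models at once. The set-theoretic hypothesis cannot be removed: for an explicit convex and weakly compact family of priors, every optimal strategy yields a medial limit. The unrestricted existence statement is therefore independent of ZFC.
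\end{abstract}

\section{Introduction}\label{sec:intro}

Kramkov and Schachermayer \cite{KS99,KS03} showed that an investor in an arbitrage-free semimartingale market has an optimal strategy, subject to an integrability condition. The robust form of their problem replaces the market by a family $(\PP^\theta,S^\theta)_{\theta\in\Theta}$ of candidate models, and asks for a single strategy $H$ maximizing
\begin{equation}\label{eq:problem}
\inf_{\theta\in\Theta}\E^\theta\left[U\left(x+\int_0^T H\,dS^\theta\right)\right].
\end{equation}
The case of one price process and dominated priors is well understood (see \cite{SW05}). Two further formulations are in use. In the first, the priors are nondominated, as happens under volatility uncertainty. Optimal strategies are then known to exist in discrete time \cite{Nut16,BCK19}, for logarithmic and power utility when the uncertainty is a set of L\'evy triplets \cite{NN18}, and under a bipolar hypothesis which has been verified for classes of continuous semimartingales \cite{BKN21,CN23}. The last two papers, like \cite{BCK19}, obtain optimizers from a medial limit, an object which exists under the continuum hypothesis. In the second formulation, the probability space is fixed and the price process depends on $\theta$. Here existence is known in discrete time \cite{RM21}, and in continuous time under transaction costs \cite{CR19}.

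For general frictionless semimartingale markets the question has, to our knowledge, remained open in both formulations. The classical proof takes a limit of terminal wealths and then finds a strategy that superhedges the limit; in the robust problem, this produces a different strategy for each $\theta$. Chau and R\'asonyi \cite{CR19} take limits of the strategies themselves, but point out that the bound which permits this is false without transaction costs.

We settle the question in both formulations. Under the usual no-arbitrage and integrability conditions on each model separately, we prove the following.
\begin{enumerate}
\item Problem \eqref{eq:problem} has a solution whenever the models have a common control measure. This covers every family of It\^o semimartingales on one probability space.
\item If a medial limit exists, \eqref{eq:problem} has a solution for every family. No convexity, compactness, measurability or stability under pasting is required of the family, and prices may jump.
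\item Conversely, if \eqref{eq:problem} has a solution for one particular family, then a medial limit exists.
\end{enumerate}

Our starting point is the method of Melnikov \cite{Mel25}. After a change of measure and a passage to convex combinations, he represents the limit of a sequence of semimartingales as a martingale plus a predictable process of finite variation. That process need not be right-continuous, but its irregularities lie on a thin set, which a continuous integrator ignores. In \cite{Mel25} this gives convergence of $\int Y\,dX^n$ for a fixed integrand $Y$. We fix the integrator instead, and use the same mechanism to show that the martingale part of the limit is the integral of the pointwise limit of the integrands. A pointwise limit can be formed without knowing the model.

We fix notation in \S\ref{sec:notation} and state the existence theorem and the compactness principle in \S\ref{sec:main}. Both are proved in \S\ref{sec:proof}. The converse occupies \S\ref{sec:counter}.

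\section{Notation}\label{sec:notation}

Fix $T\in(0,\infty)$, $d\in\N$, and a set $\Omega$ with a filtration $\mathbb{F}=(\mathscr{F}_t)_{t\in[0,T]}$, the information of the investor. Let $\mathscr{P}$ be its predictable $\sigma$-algebra. A \emph{strategy} is a map $H:\Omega\times[0,T]\to\R^d$ measurable for the universal completion of $\mathscr{P}$. A universally measurable function of countably many strategies is again a strategy.

A \emph{model} $\theta$ consists of a probability $\PP^\theta$, a filtration $(\mathscr{G}^\theta_t)$ containing $\mathbb{F}$ and satisfying the usual conditions under $\PP^\theta$, and an $\R^d$-valued semimartingale $S^\theta$ for this filtration. Within a model, probabilistic notions refer to $(\mathscr{G}^\theta_t)$. There is a predictable increasing c\`adl\`ag process $B^\theta$, with $B^\theta_0=0$ and $B^\theta_T\le1$, such that $\mu^\theta=\PP^\theta\otimes dB^\theta$ satisfies
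\begin{equation}\label{eq:control}
\mu^\theta(\Gamma)=0\iff\int_0^\cdot\one_\Gamma\,dS^\theta=0
\end{equation}
for predictable sets $\Gamma$. Indeed, one can take $B^\theta=\int_0^\cdot e^{-A}dA$, where $A$ is the sum of the variation of the first characteristic, the trace of the second, and the compensator of $\sum|\Delta S^\theta|^2\wedge1$ (see II.2.9, \cite{JS03}). We call $\mu^\theta$ a \emph{control measure}.

A strategy $H$ agrees $\mu^\theta$-a.e.\ with a $\mathscr{P}$-measurable process. If that process is $S^\theta$-integrable, we write $X^{H,\theta}=\int_0^\cdot H\,dS^\theta$ for its integral; by \eqref{eq:control}, the choice of version is immaterial. A nonempty family $\Theta$ of models is \emph{dominated} if there is a finite measure $\mu$ on $\mathscr{P}$ with $\mu^\theta|_{\mathscr{P}}\ll\mu$ for every $\theta$.

A semimartingale $S$ satisfies NUPBR if the terminal values of those integrals against $S$ which stay above $-1$ are bounded in probability. It is a $\sigma$-martingale if there are predictable sets $\Gamma_k\uparrow\Omega\times[0,T]$ for which each $\int_0^\cdot\one_{\Gamma_k}dS$ is a local martingale. The continuous part of the quadratic variation is written $[S]^c$. \emph{Forward convex combinations} of $(f^n)$ are elements $\widetilde f^n\in\co\{f^k:k\ge n\}$.

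Let $Z=[0,1]^\N$. A \emph{medial limit} is a universally measurable map $\m:Z\to\R$ such that
\begin{equation}\label{eq:medial}
\liminf_n z_n\le\m(z)\le\limsup_n z_n,\qquad
\int_Z\m\,d\rho=\m\left(\Big(\int_Z z_n\,d\rho\Big)_{n}\right)
\end{equation}
for all $z\in Z$ and all Borel probabilities $\rho$ on $Z$. It extends to a positive linear functional on bounded sequences, which commutes with integration of uniformly bounded sequences of measurable functions. Mokobodzki constructed medial limits under the continuum hypothesis (see \cite{Mey73}). Larson \cite{Lar09} proved that their nonexistence is consistent relative to ZFC.

We collect four known results.

\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}
\item An $L^1$-bounded sequence on a finite measure space has forward convex combinations converging a.e.\ to a finite limit.
\item A nonnegative $\sigma$-martingale with integrable initial value is a local martingale, hence a supermartingale.
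\item If $S$ satisfies NUPBR under $\PP$, there are increasing stopping times $T_k\le T$ with $\PP(T_k=T)\to1$, and probabilities $\QQ_k\sim\PP$, such that $S^{T_k}$ is a $\sigma$-martingale under $\QQ_k$.
\item Let $(Y^n)$ be nonnegative c\`adl\`ag supermartingales with $\sup_n\E[Y^n_0]<\infty$. There are forward convex combinations $\widetilde Y^n$, a c\`adl\`ag local martingale $M$ with $M_0\in L^1$, and a predictable increasing process $C$ with $C_0=0$, not necessarily right-continuous, such that $M-C\ge0$ and $\widetilde Y^n_\tau\to M_\tau-C_\tau$ in probability for every stopping time $\tau\le T$.
\end{enumerate}
\end{lemma}

Parts (1) and (2) are due to Koml\'os \cite{Kom67} and to Ansel and Stricker \cite{AS94}. Part (3) follows by localizing the strict $\sigma$-martingale density of \cite{TS14}. Part (4) combines (Theorem 2.7, \cite{CS16}) with the Mertens decomposition (Appendix I, \cite{DM82}).\footnote{In \cite{CS16} the processes start at a common constant. To reduce to that case, prefix a time interval on which the filtration is trivial and every $Y^n$ equals $1+\sup_k\E[Y_0^k]$.}

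\section{Main results}\label{sec:main}

Fix a family $\Theta$ of models, an initial capital $x>0$, and a penalty $\gamma:\Theta\to[0,\infty)$. We treat utilities on the half-line and on the line. In both settings, members of $\mathscr{A}$ are required to be integrable in every model.
\begin{enumerate}
\item[(A)] $U:(0,\infty)\to\R$ is concave and nondecreasing, and $U(0)=U(0+)$. Every $S^\theta$ satisfies NUPBR. The set $\mathscr{A}$ consists of the strategies with $x+X^{H,\theta}\ge0$ for all $\theta$. For each $\theta$, the set $\{U^+(x+X^{H,\theta}_T):H\in\mathscr{A}\}$ is uniformly $\PP^\theta$-integrable.
\item[(B)] $U:\R\to\R$ is concave, nondecreasing and bounded above, with conjugate $U^*(y)=\sup_r(U(r)-ry)$. For each $\theta$ we are given a $\sigma$-martingale measure $\QQ^\theta\sim\PP^\theta$ for $S^\theta$ with $\E^\theta[U^*(y\,d\QQ^\theta/d\PP^\theta)]<\infty$ for all $y>0$. The set $\mathscr{A}$ consists of the strategies for which $X^{H,\theta}$ is a $\QQ^\theta$-supermartingale for all $\theta$.
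\end{enumerate}
The admissibility condition in (B) follows \cite{Ras18,CR19}. For $H\in\mathscr{A}$, put
\begin{equation*}
J(H)=\inf_{\theta\in\Theta}\left(\E^\theta\big[U(x+X^{H,\theta}_T)\big]+\gamma(\theta)\right).
\end{equation*}

\begin{theorem}\label{thm:main}
Suppose that $\Theta$ is dominated, or that a medial limit exists. Then, in each of the settings \textup{(A)} and \textup{(B)}, there is $H\in\mathscr{A}$ with $J(H)=\sup_{\mathscr{A}}J$.
\end{theorem}

No bound in (A) or (B) has to be uniform in $\theta$. Some integrability condition is needed in (A) even in discrete time (see \cite{Nut16}). Ours is automatic when $U$ is bounded above. For logarithmic and power utility, it reduces to boundedness in $L^1(\PP^\theta)$, by an argument of \cite{KS03}. Indeed, if the set is bounded but not uniformly integrable, there are terminal wealths $\xi_k$ and disjoint events $E_k$ with $\E^\theta[U^+(\xi_k)\one_{E_k}]\ge\varepsilon>0$. Then $\E^\theta[U^+(\xi_1+\dots+\xi_n)]\ge n\varepsilon$, while scaling and convexity of $\mathscr{A}$ make the left side $o(n)$.

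Theorem \ref{thm:main} will be deduced from a compactness principle.

\begin{theorem}\label{thm:compact}
Suppose that $\Theta$ is dominated, or that a medial limit exists. For each $\theta$, let $\QQ^\theta\sim\PP^\theta$ be a $\sigma$-martingale measure for $S^\theta$. Let $(H^n)$ be strategies such that, under each $\QQ^\theta$, the integrals $X^{H^n,\theta}$ are supermartingales and $\big((X^{H^n,\theta}_T)^-\big)_n$ is uniformly integrable. Then there is one strategy $H$ such that the following holds for every $\theta$.
\begin{enumerate}
\item $H$ is $S^\theta$-integrable, and $X^{H,\theta}$ is a $\QQ^\theta$-supermartingale.
\item There are forward convex combinations $\widetilde H^n$ of $(H^n)$, possibly depending on $\theta$, such that $X^{\widetilde H^n,\theta}_T$ converges in $\PP^\theta$-probability to a limit which is at most $X^{H,\theta}_T$.
\end{enumerate}
\end{theorem}

For one model with full information, results of this kind go back to Delbaen and Schachermayer \cite{DS99}. What is new in Theorem \ref{thm:compact} is that $H$ does not depend on $\theta$ and uses only the information $\mathbb{F}$. The dominated case gives the frictionless counterpart of the existence theorems in \cite{CR19}, with no axiom beyond ZFC.

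\begin{corollary}\label{cor:ito}
Suppose that the $\PP^\theta$ agree on $\mathscr{F}_T$ and that every $S^\theta$ has characteristics which are absolutely continuous in time. Alternatively, suppose that $\Theta$ is countable. Then, in \textup{(A)} and in \textup{(B)}, there is an $\mathbb{F}$-predictable optimal strategy.
\end{corollary}

\begin{proof}
The family is dominated by $\mu=\PP\otimes dt$ in the first case, $\PP$ being the common restriction, and by $\mu=\sum_k2^{-k}\mu^{\theta_k}|_{\mathscr{P}}$ in the second. Replace the optimizer of Theorem \ref{thm:main} by a $\mathscr{P}$-measurable process equal to it $\mu$-a.e.
\end{proof}

Since prices need not be $\mathbb{F}$-adapted, the corollary includes optimal investment under delayed or partial information in a general semimartingale market.

\section{Proof of main result}\label{sec:proof}

A model does not observe an integrand $H$ in full. It observes only the products $\langle v,H_t\rangle$, where $v$ is a direction in which the price diffuses or jumps. We record these directions in a finite measure $\nu$ on $\Omega\times[0,T]\times\R^d$.

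No $L^1$ bound on the integrands is available, but integration by parts gives one for their integrals. Convex combinations of the integrals therefore converge, and we show that the observed parts of the integrands then converge in $\nu$-measure. Next, we show that any predictable process with the right observed part reproduces the martingale part of the limit. The remaining part is decreasing, so discarding it only helps the investor. This is the step which uses the thin-set argument of \cite{Mel25}.

It remains to choose the convex combinations, and to reconstruct a vector from its observed parts, in a way that does not involve $\theta$.

\subsection{Lemmata}\label{subsec:lem}

Lemmas \ref{lem:occupation}--\ref{lem:closed} concern one model, and we omit $\theta$. Expectations are taken under a measure $\QQ$ for which $S$ is a $\sigma$-martingale, and integrands are predictable. Related one-model convergence results appear in \cite{DS99,Pen99,Mel}.

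Put $A^S=\arctan(\operatorname{tr}[S]^c)$ and write $[S]^c=\int_0^\cdot c\,dA^S$, with $c$ predictable and positive semidefinite. Let $(\tau_k)_{k\ge1}$ be stopping times with values in $(0,T]\cup\{\infty\}$ whose graphs have union $\{\Delta S\ne0\}$. With $e_1,\dots,e_d$ the standard basis, define
\begin{equation*}
\int g\,d\nu=\sum_{j=1}^d\E\left[\int_0^Tg(t,c_te_j)\,dA^S_t\right]+\sum_{k=1}^\infty2^{-k}\,\E\big[g(\tau_k,\Delta S_{\tau_k})\one_{\{\tau_k\le T\}}\big].
\end{equation*}
By \eqref{eq:control}, for predictable $\Gamma$,
\begin{equation}\label{eq:marginal}
(\QQ\otimes dB)(\Gamma)=0\quad\Longrightarrow\quad\nu(\Gamma\times\R^d)=0.
\end{equation}
The observed part of $H$ is $\widehat H(\omega,t,v)=\langle v,H_t(\omega)\rangle$.

For $a>0$, let $\mathscr{H}_a$ be the convex set of $S$-integrable $H$ such that $X^H$ is a supermartingale and $\E[(X^H_T)^-]\le a$. For such $H$, let $N$ be the martingale closed by $(X^H_T)^-$. Then $X^H\ge-N$, so Lemma \ref{lem:known}(2) gives
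\begin{equation}\label{eq:split}
X^H=Y-N,\qquad Y,N\text{ nonnegative local martingales},\quad\E[Y_0]=\E[N_0]\le a.
\end{equation}
Finally, let $\lambda$ be the finite measure on the disjoint union of $\Omega\times[0,T]$ and $\Omega\times\N$ which equals $\QQ\otimes dB$ on the first set and $2^{-k}\QQ$ on $\Omega\times\{k\}$. Let $\Psi(H)$ equal $X^H_-$ on the first set and $X^H_{\tau_k\wedge T}$ on $\Omega\times\{k\}$. The map $\Psi$ is linear.

\begin{lemma}\label{lem:occupation}
Let $Y,Y'$ be nonnegative c\`adl\`ag supermartingales and $D=Y-Y'$. Suppose that $[D]^c=\int_0^\cdot g\,dA$ for a bounded continuous increasing adapted process $A$, and put $\alpha=\QQ\otimes dA$. Then, for $\varepsilon,\eta>0$,
\begin{equation*}
\alpha(g>\varepsilon)\le\alpha(|D_-|>\eta)+\frac{4\eta}{\varepsilon}\E[Y_0+Y'_0].
\end{equation*}
\end{lemma}

\begin{proof}
Let $\ell^b$ be the local time of $D$ at $b\in\R$. The process
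\begin{equation*}
W=Y\wedge(Y'+b)+b^-=Y-(D-b)^++b^-
\end{equation*}
is nonnegative, and $W_0\le Y_0+Y_0'$. The Meyer--Tanaka formula (see \S IV.7, \cite{Pro05}) gives
\begin{equation*}
\tfrac12\ell^b\le W+\tfrac12\ell^b\le W_0+\int_0^\cdot\one_{\{D_-\le b\}}dY+\int_0^\cdot\one_{\{D_->b\}}dY'.
\end{equation*}
The right side is a nonnegative local supermartingale, so $\E[\ell^b_T]\le2\E[Y_0+Y_0']$. By the occupation formula,
\begin{equation*}
\int g\one_{\{|D_-|\le\eta\}}\,d\alpha=\int_{-\eta}^\eta\E[\ell^b_T]\,db\le4\eta\,\E[Y_0+Y'_0].
\end{equation*}
Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:continuity}
The set $\Psi(\mathscr{H}_a)$ is bounded in $L^1(\lambda)$. If $H^n,G^n\in\mathscr{H}_a$ and $\Psi(H^n)-\Psi(G^n)\to0$ in $\lambda$-measure, then $\widehat H^n-\widehat G^n\to0$ in $\nu$-measure. Thus $\Psi(H)\mapsto\widehat H$ is uniformly continuous on $\Psi(\mathscr{H}_a)$ for convergence in measure.
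\end{lemma}

\begin{proof}
Let $Y$ be a nonnegative local martingale with $Y_0\in L^1$. As $B$ is predictable, integration by parts yields
\begin{equation*}
Y(1-B)+\int_0^\cdot Y_-\,dB=Y_0+\int_0^\cdot(1-B)\,dY.
\end{equation*}
This is a nonnegative local martingale, whence $\E[\int_0^TY_-dB]\le\E[Y_0]$. Also $\E[Y_{\tau_k\wedge T}]\le\E[Y_0]$. By \eqref{eq:split}, $\|\Psi(H)\|_{L^1(\lambda)}\le4a$ on $\mathscr{H}_a$.

Put $F^n=H^n-G^n$ and $D^n=X^{F^n}$. The predictable processes $D^n_-$ tend to zero in $\QQ\otimes dB$-measure. By \eqref{eq:marginal}, they tend to zero in $\QQ\otimes dA^S$-measure, and $D^n_{\tau_k-}\to0$ in probability on $\{\tau_k\le T\}$. On that event, therefore,
\begin{equation*}
\langle\Delta S_{\tau_k},F^n_{\tau_k}\rangle=D^n_{\tau_k}-D^n_{\tau_k-}\longrightarrow0\quad\text{in probability.}
\end{equation*}
By \eqref{eq:split}, $D^n$ is a difference of two nonnegative supermartingales, each with initial mean at most $2a$. Since $[D^n]^c=\int_0^\cdot\langle F^n,cF^n\rangle\,dA^S$, letting $n\to\infty$ and then $\eta\downarrow0$ in Lemma \ref{lem:occupation} shows that $\langle F^n,cF^n\rangle\to0$ in $\QQ\otimes dA^S$-measure. The inequality $\langle ce_j,F^n\rangle^2\le c_{jj}\langle F^n,cF^n\rangle$ completes the proof.
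\end{proof}

\begin{lemma}\label{lem:closed}
Let $H^n\in\mathscr{H}_a$, with $\big((X_T^{H^n})^-\big)_n$ uniformly integrable. Let $H$ be a predictable process such that $\widehat H^n\to\widehat H$ in $\nu$-measure. Then $H$ is $S$-integrable, $X^H$ is a supermartingale, and there are forward convex combinations $\widetilde H^n$ for which $X_T^{\widetilde H^n}$ converges in probability to a limit which is at most $X^H_T$.
\end{lemma}

\begin{proof}
Write $X^n=X^{H^n}=Y^n-N^n$ as in \eqref{eq:split}. Passing to a subsequence, assume that $\widehat H^n\to\widehat H$ $\nu$-a.e. This is preserved by forward convex combinations, which we apply to $H^n$, $Y^n$ and $N^n$ simultaneously, without changing notation. It implies that, almost surely,
\begin{equation}\label{eq:jumps}
\Delta X^n_t\longrightarrow\langle\Delta S_t,H_t\rangle\quad\text{for all }t.
\end{equation}
It also implies that $c(H^n-H)\to0$, and hence that
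\begin{equation}\label{eq:diffusion}
\langle H^n-H,c(H^n-H)\rangle\longrightarrow0,\qquad\QQ\otimes dA^S\text{-a.e.}
\end{equation}

By the theorems of Dunford--Pettis and Mazur, we may assume that $N^n_T$ converges in $L^1$. Let $N$ be the martingale closed by the limit. Apply Lemma \ref{lem:known}(4) to $(Y^n)$, and put $L=M-N$ and $X=L-C$. Then
\begin{equation}\label{eq:stopping}
X^n_\tau\longrightarrow X_\tau\quad\text{in probability, for every stopping time }\tau\le T.
\end{equation}
In particular $L_0=0$. Since $M\ge0$, the local martingale $L$ is a supermartingale, and $X_T\le L_T$. It thus suffices to prove that $H$ is $S$-integrable with $X^H=L$.

Let $A$ be any continuous increasing adapted process with $A_0=0$ and $A_T\in L^1$. We claim that
\begin{equation}\label{eq:thin}
\E\left[\int_0^T|X^n_--X_-|\wedge1\,dA\right]\longrightarrow0.
\end{equation}
The sets $\{X^n\ne X^n_-\}$ and $\{X\ne X_-\}$ have countable sections, so $dA$ does not charge them. With $\sigma_u=\inf\{t:A_t>u\}\wedge T$, the expectation in \eqref{eq:thin} therefore equals
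\begin{equation*}
\int_0^\infty\E\big[(|X^n_{\sigma_u}-X_{\sigma_u}|\wedge1)\one_{\{u<A_T\}}\big]\,du.
\end{equation*}
This tends to zero by \eqref{eq:stopping} and dominated convergence.

Choose predictable sets $\Gamma_k\uparrow\Omega\times[0,T]$ such that $H$ is bounded on $\Gamma_k$ and $\int_0^\cdot\one_{\Gamma_k}dS$ is a local martingale. Fix $k$. We show that the local martingale
\begin{equation*}
R=\int_0^\cdot\one_{\Gamma_k}\,dL-\int_0^\cdot H\one_{\Gamma_k}\,dS
\end{equation*}
vanishes.

First, let $\tau$ be totally inaccessible, and let $A$ be the compensator of $\one_{\{\tau\le\cdot\}}$, which is continuous. For bounded predictable $G$ we have $\E[G_\tau\one_{\{\tau\le T\}}]=\E[\int_0^TG\,dA]$. Taking $G=\one_{\{C\ne C_-\}}$ shows that $C_\tau=C_{\tau-}$ on $\{\tau\le T\}$. Taking $G=|X^n_--X_-|\wedge1$ and using \eqref{eq:thin} shows that $X^n_{\tau-}\to X_{\tau-}$ in probability there. By \eqref{eq:jumps} and \eqref{eq:stopping},
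\begin{equation*}
\langle\Delta S_\tau,H_\tau\rangle=X_\tau-X_{\tau-}=\Delta L_\tau,
\end{equation*}
so $\Delta R_\tau=0$.

Next, let $\tau>0$ be predictable, and work on $\{\tau\le T\}$. The variable $X_\tau-\langle\Delta S_\tau,H_\tau\rangle$ is the limit in probability of $X^n_{\tau-}$, so it is $\mathscr{G}_{\tau-}$-measurable. So is $X_\tau-\Delta L_\tau=L_{\tau-}-C_\tau$. Hence $\Delta R_\tau$ is $\mathscr{G}_{\tau-}$-measurable. The jumps of a local martingale have predictable projection zero, so $\Delta R_\tau=0$. We conclude that $R$ is continuous.

Finally, take $A=A^S+\arctan[L]^c$, and write $[X^n-L]^c=\int_0^\cdot g^n\,dA$. Let $C_+$ be the right-limit process of $C$, with $C_{T+}=C_T$. The process
\begin{equation*}
D^n=X^n-L+C_+=(Y^n+N)-(N^n+M-C_+)
\end{equation*}
is a difference of nonnegative c\`adl\`ag supermartingales whose initial means are bounded in $n$. Moreover, $[D^n]^c=[X^n-L]^c$, and $D^n_-=X^n_--X_-$ on $(0,T]$. Lemma \ref{lem:occupation} and \eqref{eq:thin} give $g^n\to0$ in $\QQ\otimes dA$-measure. Since
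\begin{equation*}
R=\int_0^\cdot\one_{\Gamma_k}\,d(L-X^n)+\int_0^\cdot(H^n-H)\one_{\Gamma_k}\,dS,
\end{equation*}
we have
\begin{equation*}
\frac{d[R]^c}{dA}\le2g^n+2\langle H^n-H,c(H^n-H)\rangle\frac{dA^S}{dA}.
\end{equation*}
The right side tends to zero in measure by \eqref{eq:diffusion}. Thus $[R]^c=0$, and $R=0$.

Integrate $\one_{\{|H|\le j\}}$ against $R$ and let $k\to\infty$. Stochastic dominated convergence gives
\begin{equation*}
\int_0^\cdot H\one_{\{|H|\le j\}}\,dS=\int_0^\cdot\one_{\{|H|\le j\}}\,dL.
\end{equation*}
As $j\to\infty$, the right side tends to $L$ in the \'Emery topology. Convergence of these truncated integrals characterizes $S$-integrability (see \cite{CMS80}), so $H$ is $S$-integrable and $X^H=L$.
\end{proof}

The remaining two lemmas involve no model. A filter $\fF$ on a countable set $I$ is always proper, and is called universally measurable if it is so as a subset of $\{0,1\}^I$. The first lemma adapts the dimension reduction of Kabanov and Stricker \cite{KSt01}.

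\begin{lemma}\label{lem:selection}
Let $\fF$ be a universally measurable filter on $I$. There is a universally measurable map $\Lambda:(\R^d)^I\to\R^d$ such that
\begin{equation*}
\langle v,\Lambda(h)\rangle=\lim_{\fF}\langle v,h^i\rangle
\end{equation*}
for every $h=(h^i)_{i\in I}$ and every $v\in\R^d$ for which the limit exists in $\R$.
\end{lemma}

\begin{proof}
Fix a refining sequence of finite, ordered Borel partitions of the unit sphere of $\R^{1+d}$, with mesh tending to zero. Given points $(u^i)_{i\in I}$ of the sphere, call a set $E$ charged if $\{i:u^i\notin E\}\notin\fF$. The sphere is charged, and every finite partition of a charged set has a charged member. At each level, choose the first charged cell inside the cell chosen before. The cells shrink to a point $u$, which is a universally measurable function of $(u^i)$. If $E$ is closed and $\{i:u^i\in E\}\in\fF$, then every charged cell meets $E$, so $u\in E$.

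Apply this to $u^i=(1,h^i)/|(1,h^i)|$, and write $u=(u_0,u')$. Then $u'$ lies in the span of the $h^i$. If $\langle v,h^i\rangle\to b$ along $\fF$, then $\langle(-b,v),u^i\rangle\to0$, so $\langle v,u'\rangle=bu_0$. When $u_0\ne0$, put $\Lambda(h)=u'/u_0$.

When $u_0=0$, the unit vector $u'$ is orthogonal to every such $v$. Replace each $h^i$ by $h^i-\langle h^i,u'\rangle u'$ and start again. This leaves $\langle v,h^i\rangle$ unchanged for those $v$, and lowers the dimension of the span. Since $u_0=1$ when all $h^i$ vanish, the procedure ends after at most $d$ replacements. Each step is universally measurable.
\end{proof}

Now let $I=\bigcup_{r\ge1}\N^r$. For a sequence $(f_n)$ in a vector space and $i=(n_1,\dots,n_r)\in I$, write $f^{(i)}=\frac1r(f_{n_1}+\dots+f_{n_r})$. The next lemma is a Koml\'os theorem in which the averaging scheme depends neither on the sequence nor on the measure.

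\begin{lemma}\label{lem:average}
Suppose that a medial limit exists. There is a universally measurable filter $\fF$ on $I$ with the following properties.
\begin{enumerate}
\item For every $n$, the tuples whose entries are all at least $n$ form a member of $\fF$.
\item On any finite measure space, measurable functions $(g^i)_{i\in I}$ converge along $\fF$ to a measurable function $g$ in measure if and only if they do so a.e.
\item If $(f_n)$ is bounded in $L^1$ of a finite measure, then $f^{(i)}$ converges in measure along $\fF$.
\end{enumerate}
\end{lemma}

\begin{proof}
For bounded $g:I\to\R$, let $\m^r(g)$ be the result of applying $\m$ to $g(n_1,\dots,n_r)$ in the variable $n_r$, then in $n_{r-1}$, and so on. Put $\m^*(g)=\m((\m^r(g))_r)$. By iteration, $\m^*$ is positive, linear, normalized and universally measurable, and it commutes with integration of uniformly bounded families. Let $\fF=\{E\subset I:\m^*(\one_E)=1\}$. Property (1) is immediate.

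Real numbers $y^i$ converge to $y$ along $\fF$ exactly when $\m^*(|y^i-y|\wedge1)=0$. Hence (2) follows from the identity
\begin{equation*}
\int\m^*(|g^i-g|\wedge1)=\m^*\left(\int|g^i-g|\wedge1\right).
\end{equation*}

For (3), treating positive and negative parts separately, assume that $f_n\ge0$. Put $\phi_k=\m((f_n\wedge k)_n)$ and $\phi=\sup_k\phi_k$. Then $\int\phi\le\sup_n\int f_n<\infty$. Fix a point at which $\phi$ is finite. On tuples of length $r$,
\begin{equation*}
|f^{(i)}-\phi|\wedge1\le|(f\wedge k)^{(i)}-\phi_k|+\big((f-k)^+\wedge r\big)^{(i)}+(\phi-\phi_k).
\end{equation*}
The functional $\m^r$ factorizes on products of functions of distinct entries. Expanding the square and using the Cauchy--Schwarz inequality, we find that $\m^r$ of the first term is at most $k/\sqrt r$. For the second term it equals $\phi_{k+r}-\phi_k\le\phi-\phi_k$. Therefore $\m^*(|f^{(i)}-\phi|\wedge1)\le2(\phi-\phi_k)$ for every $k$. It follows that $f^{(i)}\to\phi$ along $\fF$ a.e., and (2) applies.
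\end{proof}

\subsection{The proofs of Theorems \ref{thm:compact} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $\nu^\theta$, $\lambda^\theta$ and $\Psi^\theta$ be the objects of \S\ref{subsec:lem} for $(\QQ^\theta,S^\theta)$. In each model, predictable versions of the $H^n$ and all their convex combinations lie in one set $\mathscr{H}_a$, where $a$ depends on $\theta$. By \eqref{eq:marginal}, changing versions does not affect observed parts $\nu^\theta$-a.e.

We shall find a countable family $(K^i)$ of convex combinations of the $H^n$, and a universally measurable filter $\fF$ on its index set, both independent of $\theta$, such that:
\begin{enumerate}
\item[$(*)$] for each $\theta$, the functions $\widehat K^i$ converge along $\fF$, $\nu^\theta$-a.e., to a function $g^\theta$ which is also a limit in $\nu^\theta$-measure of forward convex combinations of $(\widehat H^n)$.
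\end{enumerate}
Granting this, define the strategy $H=\Lambda((K^i)_i)$ by Lemma \ref{lem:selection}. Then $\widehat H=g^\theta$ holds $\nu^\theta$-a.e., for every $\theta$. Uniform integrability of the negative parts passes to convex combinations, so Lemma \ref{lem:closed} gives both assertions of the theorem.

Suppose first that a medial limit exists. Take $\fF$ from Lemma \ref{lem:average}, and let $K^i=H^{(i)}$. Fix $\theta$. By Lemma \ref{lem:continuity} and Lemma \ref{lem:average}(3), $\Psi^\theta(K^i)$ converges along $\fF$ in $\lambda^\theta$-measure. The uniform continuity in Lemma \ref{lem:continuity}, together with completeness of $L^0(\nu^\theta)$, shows that $\widehat K^i$ converges along $\fF$ in $\nu^\theta$-measure to some $g^\theta$. By Lemma \ref{lem:average}(2), it also converges a.e. By Lemma \ref{lem:average}(1), for each $n$ there is a tuple $i$ with entries at least $n$ and $\int|\widehat K^i-g^\theta|\wedge1\,d\nu^\theta\le1/n$. This proves $(*)$.

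Suppose instead that $\Theta$ is dominated by $\mu$. For $h\in(\R^d)^\N$, let $V(h)$ be the subspace of those $v$ for which $\langle v,h^n\rangle$ converges in $\R$. The sets $\{h:\dim V(h)\ge j\}$ are analytic, hence universally measurable. For a sequence $\mathbf{K}=(K^n)$ of strategies we may thus define
\begin{equation*}
\delta(\mathbf{K})=\int\dim V(\mathbf{K})\,d\mu.
\end{equation*}
Write $\mathbf{K}'\preceq\mathbf{K}$ if, for each $n$, all but finitely many terms of $\mathbf{K}'$ belong to $\co\{K^k:k\ge n\}$. This relation is transitive, and implies $V(\mathbf{K}')\supset V(\mathbf{K})$ pointwise. Starting from $\mathbf{K}_1=(H^n)$, choose $\mathbf{K}_{j+1}\preceq\mathbf{K}_j$ with
\begin{equation*}
\delta(\mathbf{K}_{j+1})\ge\sup\{\delta(\mathbf{K}'):\mathbf{K}'\preceq\mathbf{K}_j\}-1/j.
\end{equation*}
Let $K^j$ be a term of $\mathbf{K}_j$ which lies in $\co\{K_l^k:k\ge j\}$ for all $l\le j$. The diagonal sequence $\mathbf{K}=(K^j)$ satisfies $\mathbf{K}\preceq\mathbf{K}_j$ for every $j$. If $\mathbf{K}'\preceq\mathbf{K}$, then $\delta(\mathbf{K}')\le\delta(\mathbf{K}_{j+1})+1/j\le\delta(\mathbf{K})+1/j$ for all $j$, and hence
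\begin{equation}\label{eq:stable}
V(\mathbf{K}')=V(\mathbf{K})\qquad\mu\text{-a.e.}
\end{equation}

Fix $\theta$. Lemma \ref{lem:known}(1), Lemma \ref{lem:continuity} and a passage to a subsequence give $\mathbf{K}'\preceq\mathbf{K}$ whose observed parts converge $\nu^\theta$-a.e. That is, $v\in V(\mathbf{K}'_t(\omega))$ for $\nu^\theta$-a.e.\ $(\omega,t,v)$. By \eqref{eq:stable}, domination and \eqref{eq:marginal}, the same is true of $\mathbf{K}$. Since $K^j\in\co\{H^k:k\ge j\}$, property $(*)$ holds for $\mathbf{K}$ and the filter of cofinite subsets of $\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $H^n\in\mathscr{A}$ with $J(H^n)\ge J(0)\ge U(x)$ and $J(H^n)\to\sup_{\mathscr{A}}J$. We first find $H\in\mathscr{A}$ such that, for each $\theta$, some forward convex combinations satisfy
\begin{equation}\label{eq:onesided}
\big(X_T^{\widetilde H^n,\theta}-X_T^{H,\theta}\big)^+\longrightarrow0\quad\text{in }\PP^\theta\text{-probability.}
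\end{equation}

In setting (A), take $T_k^\theta$ and $\QQ_k^\theta$ from Lemma \ref{lem:known}(3). The stopped prices form a family indexed by $\Theta\times\N$, which is dominated if $\Theta$ is. In this family the integrals of $H^n$ are bounded below by $-x$, so they are supermartingales and Theorem \ref{thm:compact} applies. For the resulting $H$, each stopped integral is a supermartingale with terminal value at least $-x$, and so it stays above $-x$. Integrability is a local property, so $H\in\mathscr{A}$. Given $\theta$ and $k$, choose $\widetilde H^k\in\co\{H^n:n\ge k\}$ with
\begin{equation*}
\PP^\theta\left(X^{\widetilde H^k,\theta}_{T^\theta_k}>X^{H,\theta}_{T^\theta_k}+\frac1k\right)\le\frac1k.
\end{equation*}
As $\PP^\theta(T^\theta_k=T)\to1$, this gives \eqref{eq:onesided}.

In setting (B), we may assume that $U\le0$. Fix $\theta$, and write $\xi_n=x+X_T^{H^n,\theta}$ and $\zeta=d\QQ^\theta/d\PP^\theta$. The definition of $U^*$ gives $y\zeta\xi_n^-\le U^*(y\zeta)^+-U(\xi_n)$ for $y>0$. Hence, for every event $E$,
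\begin{equation*}
\E_{\QQ^\theta}[\xi_n^-\one_E]\le\frac1y\E^\theta[U^*(y\zeta)^+\one_E]+\frac{\gamma(\theta)-U(x)}y.
\end{equation*}
Taking $E=\Omega$ shows that $(\xi_n^-)$ is bounded in $L^1(\QQ^\theta)$. Taking $y$ large and then $E$ of small probability shows that it is uniformly integrable. Theorem \ref{thm:compact} now gives $H\in\mathscr{A}$ and \eqref{eq:onesided}.

In either setting, fix $\theta$ and pass to a subsequence along which \eqref{eq:onesided} holds a.s. The set $\mathscr{A}$ is convex, so the positive parts of the utilities of $\widetilde H^n$ are uniformly integrable. Since $U$ is nondecreasing and right-continuous, Fatou's lemma and concavity give
\begin{align*}
\E^\theta[U(x+X_T^{H,\theta})]+\gamma(\theta)
&\ge\limsup_n\E^\theta[U(x+X_T^{\widetilde H^n,\theta})]+\gamma(\theta)\\
&\ge\lim_n\inf_{k\ge n}J(H^k)=\sup_{\mathscr{A}}J.
\end{align*}
Taking the infimum over $\theta$ shows that $H$ is optimal.
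\end{proof}

\begin{remark}
If all models have characteristics which are absolutely continuous in time, the optimizer can be taken predictable for the universally completed filtration, even without domination. Replace each coordinate of $H_t$ by $\tan\big(\lim_nn\int_{(t-1/n)^+}^t\arctan H_s\,ds\big)$, or by zero where this is undefined. By Lebesgue's differentiation theorem, each path changes only on a null set of times.
\end{remark}

\section{Necessity of a medial limit}\label{sec:counter}

In \S\ref{sec:proof}, the medial limit is only a device for choosing convex combinations, and one might hope to avoid it for well-behaved families. Convexity and weak compactness are not enough, even with one bounded asset and one trading date.

\begin{theorem}\label{thm:converse}
There are a compact metric space $\Omega$, a filtration, a bounded real-valued adapted process $S$, and a convex, weakly compact set $\mathfrak{P}$ of Borel probabilities on $\Omega$ such that the following holds for $U=\log$, $x=1$ and $\gamma=0$.
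\begin{enumerate}
\item Each $\PP\in\mathfrak{P}$ has an equivalent martingale measure, and the models $(\PP,S)$, $\PP\in\mathfrak{P}$, fall under \textup{(A)}.
\item If $J$ attains its supremum on $\mathscr{A}$, then a medial limit exists.
\end{enumerate}
\end{theorem}

\begin{proof}
Add an isolated point $*$ to $Z=[0,1]^\N$, and let $\Omega=(Z\cup\{*\})\times[-1,1]$, with coordinates $(z,y)$. Let $\mathscr{F}_t$ be trivial for $t<T/2$, generated by $z$ for $T/2\le t<T$, and the Borel $\sigma$-algebra for $t=T$. Each model uses the usual augmentation of this filtration. Put $S_t=2+y\one_{\{t=T\}}$. Every strategy has $H_T=h(z)$ for a universally measurable function $h$, and its terminal wealth is $1+h(z)y$.

Let $\beta_s=\frac34\delta_s+\frac14\delta_{-s}$, and let $\varphi(t)=\frac34\log(1+t)+\frac14\log(1-t)$ for $|t|\le1$. Then
\begin{equation}\label{eq:phi}
\kappa:=\max\varphi=\varphi(\tfrac12)>\tfrac18,\qquad
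\varphi(t)\le\tfrac t2,\qquad
\varphi(t)\ge\tfrac t2-t^2\ \text{ if }|t|\le\tfrac12.
\end{equation}
Let $\Pi$ be the set of all $p=(\rho_+,\rho_-,a,s)$, where $\rho_\pm$ are Borel subprobabilities on $Z$, $a\in[-1,1]$ and $s\in[0,\frac1{16}]$, such that
\begin{equation}\label{eq:parameter}
\int_Zz_n\,d(\rho_+-\rho_-)\ge a\quad\text{whenever }ns>1.
\end{equation}
For each $n$ this is a closed condition, so $\Pi$ is compact and metrizable. Define
\begin{equation*}
\PP_p=w\,\delta_*\otimes\beta_1+\tfrac18\big(\rho_+\otimes\beta_s+\rho_-\otimes\beta_{-s}\big)+r\,\delta_{(*,0)},\qquad w=\frac12+\frac{4s^2-as}{16\kappa},
\end{equation*}
where $r$ makes the total mass one. We have $0<w<\frac34$, so $r>0$. The map $p\mapsto\PP_p$ is weakly continuous. Hence the set $\mathfrak{P}$ of mixtures $\int_\Pi\PP_p\,\pi(dp)$, with $\pi$ a Borel probability on $\Pi$, is convex and weakly compact.

Each $\PP\in\mathfrak{P}$ is equivalent to its image under $y\mapsto-y$, and the average of the two is an equivalent martingale measure. If $H\in\mathscr{A}$, the parameters $(\delta_z,0,-1,\frac1{16})$ force $|h|\le16$ on $Z$ and $|h(*)|\le1$. Admissible wealths are thus bounded by $2$ in every model, which proves (1).

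For admissible $h$,
\begin{equation*}
\E_{\PP_p}[\log(1+hy)]=w\varphi(h(*))+\frac18\int_Z\varphi(sh)\,d\rho_++\frac18\int_Z\varphi(-sh)\,d\rho_-.
\end{equation*}
Consider the admissible positions $h^n$ given by $h^n(z)=z_n$ on $Z$ and $h^n(*)=\frac12$. By \eqref{eq:phi},
\begin{equation*}
\E_{\PP_p}[\log(1+h^ny)]\ge\frac\kappa2+\frac s{16}\left(\int_Zz_n\,d(\rho_+-\rho_-)-a\right)\ge\frac\kappa2-\frac1{8n}.
\end{equation*}
For the last step, the bracket is nonnegative if $ns>1$; otherwise $s\le1/n$ and the bracket is at least $-2$. The bound passes to mixtures, so $\sup_{\mathscr{A}}J\ge\kappa/2$.

Suppose that $h$ is optimal. By \eqref{eq:phi} again, for every $p\in\Pi$,
\begin{equation}\label{eq:upper}
\frac\kappa2\le\E_{\PP_p}[\log(1+hy)]\le\frac\kappa2+\frac s{16}\left(\int_Zh\,d(\rho_+-\rho_-)-a+4s\right).
\end{equation}
Let $\rho_\pm$ be arbitrary subprobabilities, and let $a\in[-1,1]$ satisfy $\int z_n\,d(\rho_+-\rho_-)\ge a$ for all large $n$. Then \eqref{eq:parameter} holds for all small $s>0$. The bracket in \eqref{eq:upper} is nonnegative for these $s$, and letting $s\downarrow0$ gives $\int h\,d(\rho_+-\rho_-)\ge a$. Consequently,
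\begin{equation*}
\int_Zh\,d(\rho_+-\rho_-)\ge\liminf_n\int_Zz_n\,d(\rho_+-\rho_-).
\end{equation*}
The choices $(\rho_+,\rho_-)=(\delta_z,0)$ and $(0,\delta_z)$ give $\liminf_nz_n\le h(z)\le\limsup_nz_n$. If $\rho$ is a probability with barycenter $b=(\int z_n\,d\rho)_n$, the choices $(\rho,\delta_b)$ and $(\delta_b,\rho)$ give $\int h\,d\rho=h(b)$. Thus $h|_Z$ satisfies \eqref{eq:medial}.
\end{proof}

\begin{corollary}\label{cor:independent}
In ZFC, the following are equivalent.
\begin{enumerate}
\item Every problem of type \textup{(A)} or \textup{(B)} has an optimal strategy.
\item The problem in Theorem \ref{thm:converse} has an optimal strategy.
\item A medial limit exists.
\end{enumerate}
If ZFC is consistent, it neither proves nor refutes these statements.
\end{corollary}

\begin{proof}
The equivalence follows from Theorems \ref{thm:main} and \ref{thm:converse}. Statement (3) holds under the continuum hypothesis \cite{Mey73}, and its negation is relatively consistent \cite{Lar09}.
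\end{proof}

\begin{remark}
Corollary \ref{cor:independent} does not exclude ZFC proofs for nondominated families with further structure. In particular, we do not decide whether medial limits can be avoided for all analytic families which are stable under conditioning and pasting.
\end{remark}

\end{document}
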